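\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\gr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Mod}{Mod}
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
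\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the return probabilities of random walks\\ on braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every odd $n\ge5$, the braid group on $n$ strands carries
symmetric, finitely supported, generating random walks whose probability of
return at time $m$ has order $\rho^m m^{-(n-1)}$, where $\rho$ is the spectral
radius. We obtain the order $\rho^m m^{-(5g-5)/2}$ for the mapping class group
of the closed surface of genus $g\ge3$, and $\rho^m m^{-7/2}$ in genus two.
In each of these groups, the exponent depends on the walk.

The proof rests on a stability theorem of independent interest: on a product of
regular trees and a lattice, the exponent at the edge of the spectrum of the
adjacency operator is unchanged by small periodic perturbations, including those
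that couple the factors.
\end{abstract}

\section{Introduction}

Let $p_m$ be the probability that a product of $m$ independent random elements
of a group, each with distribution $\mu$, is trivial. We call $\mu$
\emph{admissible} if it is symmetric and its support is a finite generating set
containing the identity. The exponential rate $\rho=\lim p_m^{1/m}$ is the
spectral radius, and we say that $\mu$ has \emph{return exponent} $\alpha$ if
\[
  p_m\in\Theta\big(\rho^m m^{-\alpha}\big).
\]
Finding $\alpha$, and deciding whether it depends on $\mu$, are classical
problems~\cite{Woess}.
\medskip

One always has $\alpha=3/2$ for non-abelian free groups~\cite{Lalley} and, more
generally, for non-elementary hyperbolic groups~\cite{Gouezel}.
Cartwright~\cite{Cartwright} discovered that on $\ZZ^d*\ZZ^d$ with $d\ge5$, both
$3/2$ and $d/2$ occur; in the second case, a long loop spends most of its time
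near one coset of a free factor. This phenomenon has since been analysed for free
products~\cite{CG} and for relatively hyperbolic groups~\cite{Dussaule,DPT}.
\medskip

For the braid group $B_3$, the return probability and the drift were computed
in~\cite{Voituriez} and~\cite{MM}, using that its central quotient is virtually
free. Gebhardt and Tawn~\cite{GT14,GT16} approached random braids on more strands
through the Garside normal form, and found a dichotomy: the expected penetration
distance is bounded in irreducible Artin monoids of spherical type, as it is in a
free group, but unbounded in products of non-abelian ones. This suggests asking
whether irreducibility also forces the return probabilities to behave as they do
in a free group, up to the contribution of the centre.
\medskip

We show that it does not. Our main result, Theorem~\ref{T:Main}, determines the
return exponent for open sets of walks that are concentrated near the stabiliser
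of a suitable multicurve. It yields admissible measures with
\[
  \alpha=n-1\quad\text{on $B_n$ ($n\ge5$ odd)},\qquad
  \alpha=\tfrac{5g-5}{2}\quad\text{on $\Mod(S_g)$ ($g\ge3$)},
\]
and with $\alpha=7/2$ on $\Mod(S_2)$. None of these groups has an exponent common
to all its admissible measures, and the number of exponents realised on
$\Mod(S_g)$ tends to infinity with $g$. We know of no published determination of
a return exponent for any of these groups.
\medskip

The results of~\cite{Dussaule,DPT} do not apply here. Our groups are not
relatively hyperbolic, and the subgroup that traps the walk is virtually a product
of several non-abelian free groups and a lattice. Walks on such a product are
understood if they are built from walks on the factors~\cite{CS}, but excursions
into the ambient group couple the factors. The main task is thus to show that weak
coupling does not change the exponent (Theorem~\ref{T:Product}). We do this by
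removing the coupling one length scale at a time. In spirit, this follows Newton
schemes of Nash--Moser type and the spectral renormalisation of~\cite{BFS}.

Our argument does not cover braid groups on an even number of strands, and it
gives two-sided bounds for $p_m$ rather than an asymptotic equivalent.
\medskip

Section~\ref{S:Background} collects the tools that we use. In
Section~\ref{S:Factor} we study perturbations on a single tree or lattice, and in
Section~\ref{S:Products} we pass to products. Section~\ref{S:Braids} contains the
application to braid groups and mapping class groups.

\section{Background}\label{S:Background}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for
$A\lesssim B\lesssim A$. Implied constants may depend on the spaces, the groups
and the exponents that have been fixed, but never on the scales $r,R,\ell,t$ or
on the particular perturbation. In expressions such as $r^{C\eta}$, the constant
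$C$ does not depend on $\eta$. A quantity is \emph{negligible} if it is
$O(r^{-N})$ for every $N$.

\subsection{Spectral density}

Let a group $\Gamma$ act freely and with finitely many orbits on a set $\Omega$,
preserving a pseudo-metric $\dist$. An \emph{invariant operator} is a bounded
operator $F$ on $\ell^2(\Omega)$ that commutes with $\Gamma$ and has real entries
$F(x,y)$. Its \emph{trace} $\tau(F)$ is the mean of $F(x,x)$ over the orbits, and
its \emph{range} is the supremum of $\dist(x,y)$ over its non-zero entries. We
write $\|F\|$ for the operator norm, $\|F\|_2=\tau(F^*F)^{1/2}$, and $|F|$ for the
matrix of absolute values. The norm $\|F\|_{(s)}$ is the $2$-norm of the matrix
$(1+\dist(x,y))^sF(x,y)$. For $a>0$, let
\[
  [F]_a=\|F\|+\sup_{r\ge1}\,r^{2+a}
        \inf\{\|F-F'\| : F'\text{ invariant of range at most }r\}.
\]
One has $[FF']_a\lesssim[F]_a[F']_a$. Functions on $\Omega$ are identified with
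multiplication operators.

\begin{definition}
A self-adjoint invariant operator $L$ is \emph{critical} if the minimum of its
spectrum is $0$. It has \emph{dimension} $d$ if, moreover,
$N_L(t):=\tau(\one_{(-\infty,t]}(L))\asymp t^{d/2}$ for $0<t\le1$. A critical
operator $L_0$ is \emph{$a$-stable of dimension $d$} if there is $\delta>0$ such
that all critical $L$ with $[L-L_0]_a\le\delta$ have dimension $d$, with uniform
constants.
\end{definition}

For $L\ge0$, self-adjoint $W$ and invertible $T$, the min-max
principle~\cite[Chapter~2]{Lueck} gives
\begin{equation}\label{E:minmax}
\begin{gathered}
  N_L(t-\|W\|)\le N_{L+W}(t)\le N_L(t+\|W\|),\\
  N_L(\|T\|^{-2}t)\le N_{T^*LT}(t)\le N_L(\|T^{-1}\|^2t).
\end{gathered}
\end{equation}

For a symmetric probability measure $\mu$ on a group, let
$P_\mu(x,y)=\mu(x^{-1}y)$. Then $\rho=\|P_\mu\|$, the operator $L_\mu=\rho-P_\mu$
is critical, and $p_m=\int(\rho-t)^m\,dN_{L_\mu}(t)$. If $\mu(1)>0$, then $-\rho$
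is not in the spectrum of $P_\mu$. In this case, $\mu$ has return exponent $d/2$
whenever $L_\mu$ has dimension~$d$.

\subsection{Products of trees}\label{S:Trees}

Let $X=X_0\times X_1\times\dots\times X_k$ be the Cartesian product of the graph
$X_0=\ZZ^b$ and regular trees $X_1,\dots,X_k$ of degree at least three; if $b=0$,
the factor $X_0$ is omitted. Put $d_0=b$, $d_i=3$ for $i\ge1$, and $d=3k+b$. Let
$\Gamma=\Gamma_0\times\dots\times\Gamma_k$, where $\Gamma_0$ is a group of
translations of finite index, and the other $\Gamma_i$ are free groups acting
freely on $X_i$ with finite quotient. The adjacency operator defines the critical
operator
\[
  L_X=\|\Adj\|-\Adj .
\]
In the next two lemmas, $\Omega$ is equipped with an equivariant map to $X$, and
all distances are measured in $X$.

\begin{lemma}[\cite{Haagerup}]\label{L:RD}
Let $m_0,\dots,m_k\ge1$ and $\Theta=\prod m_i^{d_i/2}$. Let $F'$ be obtained from
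an invariant operator $F$ by keeping the entries whose distance in $X_i$ is at
most $m_i$ for all $i$. Then $\|\,|F'|\,\|\lesssim\Theta\|F'\|_2$. If $F\ge0$,
then $\|F'\|_2\lesssim\Theta\,\tau(F)$.
\end{lemma}
\begin{proof}
For one factor, the first claim is Haagerup's inequality, or the Cauchy--Schwarz
inequality for $\ZZ^b$. In general, apply it to one factor at a time, using that
the norm of a block matrix is at most that of the matrix of the norms of its
blocks. The second claim follows from $\|F'\|_2^2=\tau(FF')\le\tau(F)\|F'\|$.
\end{proof}

The next lemma is an instance of the method of exponential weights~\cite{Davies}.

\begin{lemma}\label{L:Davies}
Let $M$ be a self-adjoint invariant operator of range at most $\ell$, where
$\ell\ge1$, with $[M]_a\lesssim1$.
\begin{enumerate}
\item If $f$ is a real $\ell^{-1}$-Lipschitz function, then $[f,[f,M]]$ and
  $\operatorname{Re}(e^fMe^{-f})-M$ have norm $O(\ell^{-2})$.
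\item Let $M\ge0$, $0\le t\le\ell^2$ and $\eta>0$. If $F$ consists of the entries
  of $e^{-tM}$ at distance greater than $\ell^{1+\eta}$, then
  $\|\,|F|\,\|=O(\ell^{-N})$ for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=\sum_{1\le2^j\le2\ell}M_j$, where $M_j$ has range at most $2^j$ and norm
$O(2^{-j(2+a)})$. Bernstein's inequality, applied to
$s\mapsto e^{isf}M_je^{-isf}$, bounds the $n$-fold commutator of $f$ with $M_j$ by
$(2^j/\ell)^n\|M_j\|$. As
$\operatorname{Re}(e^fMe^{-f})=\cosh(\operatorname{ad}f)M$, the first claim
follows. For $M\ge0$, it gives $\|e^fe^{-tM}e^{-f}\|\lesssim1$. Taking
$f=\dist(x,\cdot)/\ell$, the entries at distance at least $m$ have $2$-norm
$O(e^{-m/\ell})$. Now apply Lemma~\ref{L:RD} to dyadic ranges of distances.
\end{proof}

\begin{lemma}\label{L:Mass}
If $O$ is a non-empty $\Gamma$-invariant set of vertices of $X$, then
$L_X+\one_O\ge c$ for some $c>0$.
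\end{lemma}
\begin{proof}
Otherwise there are unit vectors $\psi$ with $L_X\psi\to0$ and $\one_O\psi\to0$,
and we may take them non-negative. Then $\one_O(1+\Adj)^m\psi\to0$ for every $m$.
But this vector has norm $\gtrsim1$ if all vertices are within distance $m$
of~$O$.
\end{proof}

\subsection{Mapping class groups}\label{S:MCG}

Let $S$ be a closed oriented surface $S_g$ with $g\ge2$, or a disc with $n\ge5$
punctures, and let $\cG=\Mod(S)$; in the second case, $\cG=B_n$. We fix a word
metric on $\cG$. The following facts are due to Masur and Minsky~\cite{MaMi} and
Behrstock~\cite{Behrstock}; they are summarised in~\cite[Section~2]{BM}. When
speaking of markings, we regard the boundary of the disc as a puncture.

A marking of $S$ has a projection to the marking graph and to the curve graph of
each essential subsurface $Y$. These projections are coarsely Lipschitz, coarsely
equivariant and coarsely compatible, with uniform constants. Let $d_Y$ denote the
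distance between projections in the curve graph of $Y$. If $Y$ and $Y'$
\emph{overlap}, that is, are neither disjoint nor nested, then every marking $\mk$
satisfies
\begin{equation}\label{E:Behrstock}
  \min\{d_Y(\mk,\partial Y'),\,d_{Y'}(\mk,\partial Y)\}\lesssim1 .
\end{equation}
Stabilisers of multicurves are undistorted in $\cG$. (For $B_n$, the central
direction is controlled by the exponent sum.) If $Y$ is a four-holed sphere or a
one-holed torus, where a hole may be a puncture, then its curve graph is the Farey
graph. Its marking graph is equivariantly quasi-isometric to the dual trivalent
tree, whose vertices are the Farey triangles.

\section{Perturbations on one factor}\label{S:Factor}

In this section, $X$ consists of one factor. We put $s=3/2$ if $X$ is a tree, and
$s=1$ if $X=\ZZ^b$. Fix $\sigma>0$, and call $L$ \emph{$\delta$-close} if it is
critical, has finite range, and satisfies
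$\|L-L_X\|_{(d/2+2+\sigma)}\le\delta$. We show that, at the bottom of the spectrum
of such an operator, every invariant operator of small range is nearly scalar. It
is essential that $\delta$ does not depend on the range of $L$.

\begin{proposition}\label{P:Factor}
For every $\eta>0$ there is $\delta>0$ such that every $\delta$-close $L$ has
dimension $d$ and admits a linear functional $\omega$ on the invariant operators
of finite range with the following properties. One has $\omega(W^*)=\omega(W)$ and
$|\omega(W)|\le\|W\|$. If $L$ and $W$ have range at most $r$, if $R\ge r\ge1$, and
if $E=e^{-R^2L}$, then
\[
  \|E\,(W-\omega(W))\,E\|_2\lesssim r^{\eta}\,(r/R)^{d/2+s}\,\|W\|_2 .
\]
\end{proposition}

\begin{proof}[Proof for $X=\ZZ^b$]
The Fourier transform on $\Gamma$ turns $L$ into a Hermitian matrix function
$L(\xi)$ that is $C^2$-close to $L_X(\xi)$. The lowest eigenvalue of $L_X(\xi)$
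has a unique minimum, at $\xi=0$, where it is simple and has positive definite
Hessian. The lowest eigenvalue $\lambda(\xi)$ of $L(\xi)$ is even, as $L$ is real.
Hence $\lambda(\xi)\asymp|\xi|^2$, and the other eigenvalues are bounded away from
zero. Thus $L$ has dimension $b$.

Let $\omega(W)=\langle\psi,W(0)\psi\rangle$, where $\psi$ is a real unit vector in
the kernel of $L(0)$. The function $W(\xi)$ is $O(r^{b/2}\|W\|_2)$, its derivative
is $O(r^{b/2+1}\|W\|_2)$, and the lowest eigenprojection is Lipschitz near $0$.
So the transform of $E(W-\omega(W))E$ is
$O\big(r^{b/2}\|W\|_2(r|\xi|e^{-cR^2|\xi|^2}+e^{-cR^2})\big)$. Integrating its
square gives the claim.
\end{proof}

For the remainder of the section, $X$ is the tree of degree $q+1\ge3$, so that
$L_X=2\sqrt q-\Adj$.

\begin{notation}
Let $F_{\le m}$ consist of the entries of $F$ at distance at most $m$, and let
$\gr{F}_p=\sup_{m\ge1}m^{-p}\|F_{\le m}\|_2$. A \emph{cut at} a vertex $v$ is the
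indicator function $Q$ of the union of $\{v\}$ and some components of
$X\smallsetminus\{v\}$. Given $v$, we write $D=1+\dist(v,\cdot)$. In a sum over
the vertices $v$ of a geodesic $[x,y]$, the letter $Q$ always denotes the cut
formed by the vertices whose closest point on $[x,y]$ is $v$; these cuts add up
to~$1$. The ordinary Hilbert--Schmidt norm is denoted by $\|\cdot\|_\HS$.
\end{notation}

\begin{lemma}\label{L:Weights}
Let $F$ be invariant and $\alpha,\beta,p\ge0$.
\begin{enumerate}
\item If $\alpha,\beta>p$ and $\alpha+\beta>p+\frac32$, then
  $\|D^{-\alpha}FD^{-\beta}\|\lesssim\gr F_p$.
\item If $Q$ is a cut at $v$, then
  $\|D^\alpha QF(1-Q)D^\beta\|_\HS\lesssim\|F\|_{(\alpha+\beta+1/2)}$.
\item Let $\Xi_{v,Q}$ be an equivariant family of matrices, and let
  $\Psi(x,y)=\sum_{v\in[x,y]}\Xi_{v,Q}(x,y)$ for $x\ne y$ and $\Psi(x,x)=0$. Then
  $\gr\Psi_{2\alpha+1/2}\lesssim\max_{v,Q}\|D^{-\alpha}\Xi_{v,Q}D^{-\alpha}\|_\HS$.
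\end{enumerate}
\end{lemma}
\begin{proof}
A vector supported in the ball of radius $m'$ about $v$ is a column of an
invariant operator of range at most $m'$ and comparable $2$-norm. So, by
Lemma~\ref{L:RD}, the block of $F$ between the balls of radii $m'\le m$ has norm
$O(m'^{3/2}\|F_{\le2m}\|_2)$. Summing over dyadic $m'$ and $m$ gives the first
claim. For the second, note that the entry $(x,y)$ vanishes unless $v\in[x,y]$,
and that each orbit of pairs contains at most $1+\dist(x,y)$ such pairs. The third
claim follows from the Cauchy--Schwarz inequality in $v$.
\end{proof}

For $z>0$, let $G_z=(L+z)^{-1}$. The lower bound in the next lemma follows the
known principle that rapid decay bounds return probabilities from
below~\cite{CPS}.

\begin{lemma}\label{L:Three}
If $\delta$ is small and $L$ is $\delta$-close, then
$\tau(G_z^2)\asymp z^{-1/2}$ and $\gr{G_z}_{1/2}\lesssim1$ for $0<z\le1$.
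Moreover, $L$ has dimension $3$.
\end{lemma}
\begin{proof}
Write $G=G_z$ and $I=\tau(G^2)$. Let $\psi=G\delta_o$ for a vertex $o$, and let
$f=\min\{\dist(o,\cdot),n\}^2$. Then
\[
  z\|f\psi\|^2\le\langle f\psi,(L+z)f\psi\rangle
  =-\tfrac12\sum_{x,y}L(x,y)(f(x)-f(y))^2\psi(x)\psi(y).
\]
We have $(f(x)-f(y))^2\le2\dist(x,y)^2(f(x)+f(y))$, and the matrix
$\dist(x,y)^2|L(x,y)|$ has norm $O(1)$ by Lemma~\ref{L:RD}. So the right hand side
is $O(\|f\psi\|\,\|\psi\|)$. Letting $n\to\infty$, we obtain
$\|G\|_{(2)}\lesssim z^{-1}\|G\|_2$. By Lemma~\ref{L:RD} again,
\[
  z^{-1}=\|G\|\lesssim\sum_{j\ge0}2^{3j/2}\min\{1,4^{-j}z^{-1}\}\,\|G\|_2
  \lesssim z^{-3/4}I^{1/2}.
\]
Hence $I\gtrsim z^{-1/2}$.

For the converse, let $F=G^2/I$, and let $Q$ run through the half-trees cut off by
a set of representatives of the orbits of edges. With $K=[L,Q]$ one has
$[Q,G]=GKG$. So Lemma~\ref{L:Weights} and H\"older's inequality give
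\[
  I^2\sum_Q\operatorname{Tr}(K^*FKF)=\sum_Q\|[Q,G]\|_\HS^2
  \lesssim\|G\|_{(1/2)}^2\lesssim z^{-1/2}I .
\]
It suffices to bound the sum of traces away from zero for small $\delta$ and $z$.
Suppose that it tends to zero along a sequence with $\delta,z\to0$. As $F\ge0$ and
$\tau(F)=1$, we have $\gr F_{3/2}\lesssim1$, and we may assume that $F$ converges
entrywise to a positive semidefinite matrix $F_0$. Since $LF=G/I-zF$ tends to zero
entrywise, $L_XF_0=0$. By Lemma~\ref{L:Weights}, replacing $L$ by $L_X$ in $K$
changes each trace by $O(\delta)$, so the trace for the edge $\{x,y\}$ tends to
$2(F_0(x,x)F_0(y,y)-F_0(x,y)^2)$. Thus $|F_0(x,y)|=\phi(x)\phi(y)$ for all edges,
where $\phi(x)=F_0(x,x)^{1/2}$.

The function $\phi$ is invariant, and it is positive by Lemma~\ref{L:Mass}. From
$L_XF_0=0$ we obtain $2\sqrt q\,\phi\le\Adj\phi$. On the other hand, the adjacency
matrix with the signs of $F_0$ inserted has norm at most $2\sqrt q$. Pairing it
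with $F$ shows that the mean of $\phi\cdot\Adj\phi$ is at most $2\sqrt q$, while
the mean of $\phi^2$ is $1$. Hence $\Adj\phi=2\sqrt q\,\phi$. Taking means gives
$q+1=2\sqrt q$, which is false.

So $I=\int(t+z)^{-2}dN_L(t)\asymp z^{-1/2}$. This gives $N_L(t)\lesssim t^{3/2}$.
The range $t>Az$ therefore contributes $O((Az)^{-1/2})$ to the integral, and taking
$A$ large gives $N_L(t)\gtrsim t^{3/2}$. Finally, $G\one_{(t/2,t]}(L)$ has
$2$-norm $O(t^{-1/4})$ and trace $O(t^{1/2})$. By Lemma~\ref{L:RD},
$\|G_{\le m}\|_2$ is bounded by a multiple of the sum of
$\min\{t^{-1/4},m^{3/2}t^{1/2}\}$ over dyadic $t$, which is $O(m^{1/2})$.
\end{proof}

We next show that $G_zWG_w$ is determined by its trace and a well-conditioned
linear system.

\begin{notation}
Let $G=G_z$ and $G'=G_w$, and write $K=[L,Q]$ for a cut $Q$. For invariant $F$ and
$W$, and for $x\ne y$, define
\begin{align*}
  \cS F(x,y)&=F(x,y)-\sum_{v\in[x,y]}\big((\one_v-GK)\,F\,(\one_v+KG')\big)(x,y),\\
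  \cB W(x,y)&=\sum_{v\in[x,y]}\big((\one_v-GK)\,G\,QW(1-Q)\,G'\big)(x,y).
\end{align*}
On the diagonal, let $\cS F$ and $\cB W$ agree with $U-\tau(U)G'/\tau(G')$, where
$U=(L+z)F$ and $U=WG'$, respectively. We fix a small $\eta\le\sigma/5$ and put
$p_0=\frac12+\eta$ and $p_1=\frac32+4\eta$. Given $r$, we write
$\gr F_{p,h}=\gr{F_{\le hr}}_p$.
\end{notation}

\begin{lemma}\label{L:System}
One has $\cS(GWG')=\cB W$ and $\cB1=0$. Suppose that $\delta$ is small, that $L$
is $\delta$-close, that $z,w\le\delta$, and that $L$ and $W$ have range at most
$r$. Then, for all $h\ge2$,
\[
  \gr{\cS F}_{p_1,h}\lesssim\gr F_{p_1,h}\lesssim\gr{\cS F}_{p_1,h}+|\tau(F)|,
  \qquad
  \gr{\cB W}_{p_1,h}\lesssim r^{5/2+2\eta}\|W\|_2 .
\]
The upper bounds for $\cS F$ and $\cB W$ hold term by term. They remain true if
factors $G$ or $G'$ are replaced by other invariant operators $U$, at the cost of
a factor $\gr U_{p_0,h+1}$ for each replacement.
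\end{lemma}
\begin{proof}
One has $GQ=(Q-GK)G$ and $QG'=G'(Q+KG')$. Insert these into
\[
  GWG'=\sum_{v\in[x,y]}\big(GQ\,W\,QG'+GQ\,QW(1-Q)\,G'\big).
\]
As $Q$ agrees with $\one_v$ at $x$ and at $y$, this gives the first identity off
the diagonal. The diagonal case and $\cB1=0$ are clear.

The entries of $\cS F$ and $\cB W$ at distance at most $hr$ involve $F$ only at
distance at most $2r$, and $G$ and $G'$ only at distance at most $(h+1)r$. So we
may truncate these operators accordingly. Let $\alpha=\frac12+2\eta$ and
$\beta=\frac32+5\eta$. By Lemma~\ref{L:Weights}, the operators
$D^{-\alpha}GD^{-3/2}$, $D^{-\beta}GD^{-\alpha}$ and $D^{-\beta}FD^{-\beta}$ are
bounded in terms of $\gr G_{p_0}$ and $\gr F_{p_1}$, and
\[
  \|D^{3/2}KD^\beta\|_\HS\lesssim\|L\|_{(7/2+\sigma)},\qquad
  \|D^\alpha QW(1-Q)D^{3/2}\|_\HS\lesssim r^{5/2+2\eta}\|W\|_2 .
\]
Multiplying these bounds and their adjoints, and using the last part of that
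lemma, gives the upper bounds off the diagonal. On the diagonal they follow from
the Cauchy--Schwarz inequality.

For the remaining inequality, consider first the limiting case $L=L_X$ and
$z=w=0$, in which $G=G'$ is the Green function
$\frac{\sqrt q}{q-1}q^{-\dist(x,y)/2}$. The sum in the definition of $\cS F$ now
involves only $F_{\le2}$, which lies in a space of finite dimension. So it suffices
to show that $\tau(F)=0$ and $(\cS F)_{\le2}=0$ imply $F_{\le2}=0$. For adjacent
$x$ and $y$, the equation $\cS F(x,y)=0$ reads
\[
  (q-1)^2F(x,y)=\sqrt q\,(q+1)\big(F(x,x)+F(y,y)\big)-2q\big(F(x,y)+F(y,x)\big).
\]
Hence $F(x,y)=\frac{\sqrt q}{q+1}(F(x,x)+F(y,y))$. The diagonal equations then say
that the function $F(x,x)$ has constant Laplacian on the finite graph $X/\Gamma$.
So this function is constant, and $F_{\le1}=0$. At distance two, the equations now
read $(q-1)^2F(x,y)=F(x,y)+F(y,x)$. As $(q-1)^2\ne2$, we obtain $F_{\le2}=0$.

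For $z<z'$, the positive operator $G_z-G_{z'}$ has trace $O(\sqrt{z'})$ by
Lemma~\ref{L:Three}. Hence $G_z$ tends entrywise to the above Green function as
$\delta,z\to0$. Since $\gr{G_z}_{1/2}\lesssim1$, it also converges in
$\gr\cdot_{p_0}$. By the termwise bounds, $\cS$ then converges to its limiting
case, uniformly in $r$ and $h$. So the inequality persists for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Factor} for a tree]
It suffices to prove the estimate with $r^{C\eta}$ in place of $r^\eta$. We replace
$z$ by the parameter $u=\int_0^z\tau(G_t^2)\,dt$, and $w$ by the corresponding
parameter $v$. By Lemma~\ref{L:Three}, one has $z\asymp u^2$ and $dz/du\asymp u$.
Let $\ell=Ar^{1+3\eta}$, where the constant $A$ is so large that
Lemma~\ref{L:System} applies for $0<u,v\le1/\ell$. Define
\[
  \gamma=\tau(GG')=\frac{u-v}{z-w},\qquad \Phi(u,v)=GG'/\gamma,\qquad
  \Psi(u,v)=GWG'-\tau(GWG')\,\Phi .
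\]
Then $\cS\Phi=0$, $\tau(\Phi)=1$, $\cS\Psi=\cB W$ and $\tau(\Psi)=0$. Moreover,
\begin{equation}\label{E:ODE}
  dG/du=-\Phi(u,u),\qquad z=(1-\tau(LG))/\tau(G),\qquad \tau(G)\asymp1 .
\end{equation}
We claim that derivatives $\partial^j$ of order $j$ in $(u,v)$ satisfy
\begin{equation}\label{E:Derivatives}
\begin{gathered}
  \gr{\partial^jG}_{p_0,h}+|\partial^jz|+\gr{\partial^j\Phi}_{p_1,h}\lesssim\ell^j,\\
  \gr{\partial^j\Psi}_{p_1,h}\lesssim\ell^jr^{5/2+2\eta}\|W\|_2 ,
\end{gathered}
\end{equation}
with constants depending on $j$ and $h$. We use induction on $j$, for all $h$ at
once. As $\gr\cdot_{p_0,h}\lesssim\ell\,\gr\cdot_{p_1,h}$, the bounds for $G$ and
$z$ follow from~\eqref{E:ODE} and the bounds of lower order. Those for $\Phi$ and
$\Psi$ then follow by differentiating their equations $j$ times and applying
Lemma~\ref{L:System}.

In particular, $z$ and $\varphi(u,v)=\tau(W\Phi)$ extend smoothly to $u=v=0$. Let
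$\omega(W)=\varphi(0,0)$ and $W_0=W-\omega(W)$. As $\Phi$ is real, positive and of
trace one, $\omega$ has the first two required properties. If $R\lesssim\ell$, the
estimate follows from $\|EW_0E\|_2\le\|W\|_2+\|W\|\,\|E^2\|_2\lesssim\|W\|_2$. So
we may assume that the parameters $u,v\asymp1/R$ belonging to
$z,w\in\{R^{-2},2R^{-2}\}$ are at most $1/\ell$. We also assume $\|W\|_2=1$.

Consider
\[
  H(u,v)=\tau(W_0^*GW_0G')=\gamma\,(\varphi-\omega(W))^2+\tau(W^*\Psi).
\]
By~\eqref{E:Derivatives}, the last term differs from an affine function of $(u,v)$
by $O(r^{6+C\eta}R^{-2})$. We show that the same holds for the first term. As
$\varphi$ is symmetric,
\[
  \varphi-\omega(W)=c_1(u+v)+O(r^{7/2+C\eta}R^{-2}),\qquad
  |c_1|\lesssim r^{5/2+C\eta}.
\]
On $[0,1/\ell]$ we have $|z|\lesssim\ell^{-2}$ and $|\partial^Nz|\lesssim\ell^N$.
The Landau--Kolmogorov inequality, rescaled to this interval, gives
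$|\partial^3z|\lesssim\ell^{1+6/N}$; we take $N\ge6/\eta$. Since $z\asymp u^2$, it
follows that $1/\gamma=c_2(u+v)+O(r^{1+C\eta}R^{-2})$ with $c_2\asymp1$. As
$\gamma\asymp R$, we obtain
\[
  \gamma\,(\varphi-\omega(W))^2=\frac{c_1^2}{c_2}(u+v)+O(r^{6+C\eta}R^{-2}).
\]

Affine functions do not contribute to the alternating sum of $H$ over the four
points under consideration. So, with $U=G_{R^{-2}}-G_{2R^{-2}}$, we have
$\tau(W_0^*UW_0U)\lesssim r^{6+C\eta}R^{-2}$. As $U\gtrsim R^2E^2$, this gives
$\|EW_0E\|_2^2\lesssim r^{6+C\eta}R^{-6}$.
\end{proof}

\section{Products}\label{S:Products}

At the length scale $r$, the relevant part of the spectrum has width $r^{-2}$. A
perturbation can therefore be removed if its compression to the scale $R$ is
smaller than $(r/R)^2$ by a power. The next lemma makes this precise, for
arbitrary $\Gamma$ and $\Omega$. The space $\cV$ contains the perturbations that
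are kept.

\begin{lemma}\label{L:Scheme}
Let $0<a\le\frac12$, $\theta=a/100$ and $\kappa=\theta/100$. Let $L_0$ be critical
and of finite range, and let $\cV\ni1$ be a space of self-adjoint invariant
operators of finite range with a norm $\|\cdot\|_\cV$. Suppose that there is
$\delta_0>0$ such that the following hold for all sufficiently large $r$ and all
critical $M\in L_0+\cV$ of range at most $r$ with $\|M-L_0\|_\cV\le\delta_0$.
Here $R=r^{1+\theta}$ and $E=e^{-R^2M}$.
\begin{enumerate}
\item[(a)] $M$ has dimension $d$, with uniform constants.
\item[(b)] For $t\le R^2$, the operator $e^{-tM}$ is within $r^{-100}$ of an
  invariant operator of range at most $Rr^\kappa$.
\item[(c)] For every self-adjoint invariant $W$ of range at most $r$ and norm $1$,
  there is $W^\flat\in\cV$ of range at most $R$ with
  \[
    \|W^\flat\|\le r^\kappa,\quad \|W^\flat\|_\cV\le r^{2+a/4+\kappa},\quad
    \|E(W-W^\flat)E\|\le r^\kappa(r/R)^{5/2}.
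  \]
\end{enumerate}
Then $L_0$ is $a$-stable of dimension $d$.
\end{lemma}
\begin{proof}
Let $r_0$ be large, let $r_{j+1}=r_j^{1+\theta+2\kappa}$, and let $L$ be critical
with $[L-L_0]_a\le r_0^{-3}$. We construct invariant operators $T_j$ of range at
most $r_j/3$ with $\|T_j-1\|\le\frac12$, and critical $M_j\in L_0+\cV$ of range at
most $r_j$ with $\|M_j-L_0\|_\cV\le\delta_0$, such that
\begin{equation}\label{E:Induction}
  \|T_j^*LT_j-M_j\|\le r_j^{-2-a/2}.
\end{equation}
For $r_{j+1}^{-2}\le t\le r_j^{-2}$, the right hand side is at most $t/2$. So the
lemma will follow from (a) and~\eqref{E:minmax}.

Start with $T_0=1$ and $M_0=L_0$. Given $T_j$ and $M=M_j$, write $r=r_j$.
Approximating $L$ by an operator of range at most $r/3$, we have
$T_j^*LT_j=M+W+O(r^{-2-a})$, where $W$ is self-adjoint of range at most $r$ and
$\|W\|\le2r^{-2-a/2}$. Choose $W^\flat$ by (c), scaled by $\|W\|$, and define
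\[
  U=W-W^\flat,\qquad Y=\int_0^{R^2}e^{-tM}\,dt,\qquad Z=-\tfrac12\,YU(1+E).
\]
As $MY=1-E$, we have $MZ+Z^*M=EUE-U$. Moreover, $\|Z\|\le R^2\|U\|$ and
$\|Z^*MZ\|\le R^2\|U\|^2$. Hence
\[
  (1+Z)^*(M+W)(1+Z)=M+W^\flat+EUE+O(R^2r^{2\kappa}\|W\|^2).
\]
By (b), there is $Z'$ of range at most $3Rr^\kappa$ with $\|Z-Z'\|\le r^{-90}$.
For $T_{j+1}=T_j(1+Z')$, we obtain
\[
  \|T_{j+1}^*LT_{j+1}-M-W^\flat\|
  \lesssim r^{-2-a/2-5\theta/2+\kappa}+r^{-2-a+2\theta+2\kappa}.
\]
Since $r_{j+1}^{-2-a/2}\ge r^{-2-a/2-2.3\theta}$, this is at most
$\frac12r_{j+1}^{-2-a/2}$ if $r_0$ is large. The operator $T_{j+1}^*LT_{j+1}$ is
critical. So adding a scalar of at most this size to $M+W^\flat$ gives a critical
operator $M_{j+1}$, and~\eqref{E:Induction} holds for $j+1$.

The ranges are as required. Finally, $\|Z'\|\lesssim r_j^{-a/4}$ and
$\|M_{j+1}-M_j\|_\cV\lesssim r_j^{\kappa-a/4}$. The sums of these bounds over $j$
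are arbitrarily small for large $r_0$, which gives the remaining conditions.
\end{proof}

We now return to the setting of Section~\ref{S:Trees}.

\begin{theorem}\label{T:Product}
For every $a>0$, the operator $L_X$ is $a$-stable of dimension $3k+b$.
\end{theorem}
\begin{proof}
We may assume $a\le\frac12$. Let $\sigma=a/4$, and let $\eta$ be much smaller than
$\kappa$. Let $\cV$ consist of the sums $V_0+\dots+V_k$, where $V_i$ is a
self-adjoint invariant operator of finite range on $X_i$. Its norm is the infimum
of $\sum\|V_i\|_{(d_i/2+2+\sigma)}$ over such decompositions.

Let $M$ be as in Lemma~\ref{L:Scheme}. After moving scalars between the factors,
$M=\sum M_i$, where each $M_i$ is $O(\delta_0)$-close. For small $\delta_0$,
Proposition~\ref{P:Factor} applies to $M_i$ and provides a functional $\omega_i$.
The spectral measure of $M$ is the convolution of those of the $M_i$, which
gives~(a). Lemma~\ref{L:RD} gives $[M]_\sigma\lesssim1$, so (b) follows from
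Lemma~\ref{L:Davies}.

For (c), let $\chi$ be the truncation of $2e^{-r^2M}-e^{-2r^2M}$ to the range
$r^{1+\eta}$, and let $W'=\chi W\chi$. Then $W'$ has range at most $3r^{1+\eta}$,
and
\[
  \|W'\|_2\lesssim r^{-d/2},\qquad \|E(W-W')E\|\lesssim(r/R)^4 .
\]
With the $2$-norm, the invariant operators of finite range on $X$ form the tensor
product of the corresponding inner product spaces for the $X_i$. So we can write
\[
  W'=\sum_{J\subseteq\{0,\dots,k\}}W_J,\qquad
  W_J=\Big(\bigotimes_{i\in J}(\mathrm{id}-\omega_i)\otimes
           \bigotimes_{i\notin J}\omega_i\Big)W' ,
\]
regarding scalars as multiples of the identity. Let
$W^\flat=\sum_{|J|\le1}W_J\in\cV$. On the ranges concerned, $\omega_i$ has norm
$O(r^{d_i/2+C\eta})$ with respect to the $2$-norm. Hence $W^\flat$ is the sum of a
scalar of size $O(r^{C\eta})$ and operators on the $X_i$ of $2$-norm
$O(r^{-d_i/2+C\eta})$. This gives the first two bounds in~(c).

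We have $E=\bigotimes E_i$ with $E_i=e^{-R^2M_i}$. Thus $EW_JE$ is the image of
$W'$ under a tensor product of maps $V\mapsto E_i(V-\omega_i(V))E_i$ and
$V\mapsto\omega_i(V)E_i^2$. Their norms are $O(r^{C\eta}(r/R)^{d_i/2+s_i})$ and
$O(r^{C\eta}(r/R)^{d_i/2})$, where $s_0=1$ and $s_i=\frac32$ for $i\ge1$. If
$|J|\ge2$, then $\sum_{i\in J}s_i\ge\frac52$, so
\[
  \|EW_JE\|_2\lesssim r^{C\eta}(r/R)^{5/2}R^{-d/2}.
\]
Up to a negligible error, $EW_JE$ has range $O(R^{1+\eta})$. The third bound in (c)
now follows from Lemma~\ref{L:RD}.
\end{proof}

\begin{corollary}
Consider a direct product of $\ZZ^b$ and $k$ non-abelian free groups of finite
rank, and fix a finite subset containing the standard generators and their
inverses. Every admissible measure supported in this set and sufficiently close to
the simple random walk has return exponent $(3k+b)/2$.\qed
\end{corollary}

\begin{proposition}\label{P:Extension}
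Suppose that the action of $\Gamma$ on the graph $X$ extends to a group $\cH$
containing $\Gamma$ with finite index, and let $a>0$. Then there is a finitely
supported symmetric probability measure $\nu$ on $\cH$ with $\nu(1)>0$ such that
$L_\nu$ is $a$-stable of dimension $3k+b$.
\end{proposition}
\begin{proof}
Fix a vertex $o$ and define $J\colon\ell^2(\cH)\to\ell^2(X)$ by
$J\delta_h=\delta_{ho}$. Then $JJ^*$ is a positive multiple of the indicator
function of $\cH o$. For large $c$, let $t$ be the maximum of the spectrum of
$JJ^*/c-L_X$. We have $t=O(1/c)$, and $t>0$ by Lemma~\ref{L:Mass}. For
self-adjoint $V$ with $[V]_a$ small, the two Schur complements of
\[
  \begin{pmatrix}c+V&-J^*\\-J&L_X+t\end{pmatrix}
\]
are $c+V-J^*(L_X+t)^{-1}J$ and $L_X+t-J(c+V)^{-1}J^*$. The diagonal blocks are
positive and invertible. Hence one complement is critical if and only if the other
is, and by~\eqref{E:minmax} the same holds for having dimension $d$. The second
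complement is critical for $V=0$, and it is within $O(1/c)$ of $L_X$ in the norm
$[\cdot]_a$. So $c-J^*(L_X+t)^{-1}J$ is $a$-stable of dimension $d$ by
Theorem~\ref{T:Product}.

The series $(L_X+t)^{-1}=\sum_j\Adj^j/(\|\Adj\|+t)^{j+1}$ converges in $[\cdot]_a$,
and a critical operator sufficiently close to a stable one is stable. So we can
take $P_\nu$ proportional to $J^*\Sigma J$, where $\Sigma$ is a long partial sum.
\end{proof}

\section{Braid groups and mapping class groups}\label{S:Braids}

Let $S$ and $\cG$ be as in Section~\ref{S:MCG}.

\begin{definition}
A non-empty multicurve $\cC$ in $S$ is a \emph{Farey multicurve} if each of its
complementary \emph{pieces} $Y_1,\dots,Y_k$ is a four-holed sphere or a one-holed
torus, and each of its curves lies between two different pieces. Let $b$ be the
number of its curves, increased by one if $S$ is a disc.
\end{definition}

Fix a Farey multicurve $\cC$ with stabiliser $\cH$. Let $X_i$ be the tree dual to
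the Farey graph of $Y_i$, let $X=\ZZ^b\times X_1\times\dots\times X_k$, and fix a
vertex $o$ of $X$.

\begin{lemma}\label{L:Action}
The group $\cH$ acts on the graph $X$, and a subgroup $\Gamma$ of finite index acts
as in Section~\ref{S:Trees}.
\end{lemma}
\begin{proof}
The action on $X_1\times\dots\times X_k$ is the natural one. The Dehn twists about
the curves of $\cC$ and $\partial S$ generate a normal subgroup $A\cong\ZZ^b$ of
$\cH$, and $\cH$ permutes these twists. Choose a free group $\Gamma_i$ of mapping
classes supported in $Y_i$ that acts freely on $X_i$ with finite quotient. Then
$A\times\Gamma_1\times\dots\times\Gamma_k$ has finite index $N$ in
$\cH$~\cite[Section~3.6]{FM}. By transfer, the class of the extension $\cH$ in
$H^2(\cH/A;A)$ is annihilated by $N$. So there is a crossed homomorphism
$c\colon\cH\to A$ that restricts to multiplication by $N$ on $A$, and we let $h$
act on $A=\ZZ^b$ by $v\mapsto hvh^{-1}+c(h)$. On $\Gamma_i$, the map $c$ is a
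homomorphism. Passing to a subgroup of finite index and multiplying its elements by
elements of $A$, we may assume that it vanishes there.
\end{proof}

Call a set $Z$ of vertices of a tree \emph{thin} if each ball of radius $m\ge1$
contains at most $Cm^C$ of its elements, for a fixed constant $C$. The next lemma
says that a short path between different cosets of $\cH$ has an end that is close
to a thin set in at least two of the trees.

\begin{lemma}\label{L:Exposed}
For each coset $x_0\cH$, with a chosen representative $x_0$, there are thin sets
$Z_i\subseteq X_i$ with the following property. Call $x_0h$ \emph{$r$-exposed} if,
for at least two indices $i\ge1$, the $i$-th coordinate of $ho$ is within distance
$r$ of $Z_i$. If $x,y\in\cG$ lie in different cosets and are at distance at most
$r$, then $x$ or $y$ is $O(r)$-exposed.
\end{lemma}
\begin{proof}
Fix a marking $\mk$ whose base contains $\cC$. Let $Z_i$ consist of the Farey
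triangles that have a vertex within Farey distance $m_0$ of the projection of
$x_0^{-1}\mk$ to $Y_i$, where $m_0$ is a large constant. A geodesic of $X_i$
joining two such triangles switches between left and right turns $O(m_0)$ times.
Hence $Z_i$ is thin.

Suppose that a piece $Y=x_0Y_i$ of $x\cC$, where $x=x_0h$, overlaps a piece $Y'$ of
$y\cC$, and that $d_Y(\mk,\partial Y')$ satisfies the bound
in~\eqref{E:Behrstock}. The curves of $\partial Y'$ that cut $Y$ lie in the base of
$y\mk$. So the projection of $x_0^{-1}y\mk$ to $X_i$ lies in $Z_i$. The projection
of $h\mk$ is within $O(r)$ of this vertex, and within $O(1)$ of the $i$-th
coordinate of $ho$. Hence that coordinate is within $O(r)$ of $Z_i$; we say that
$Y$ is \emph{marked}. Pieces of $y\cC$ are marked in the same way.

Consider the bipartite graph that joins overlapping pieces of $x\cC$ and $y\cC$.
By~\eqref{E:Behrstock}, every edge has a marked end. Distinct pieces are never
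nested. So a piece of one multicurve that is not a piece of the other is cut by a
curve of the other, and it overlaps both pieces adjacent to that curve. As
$x\cC\ne y\cC$, the graph thus has an edge, and it has no vertex of degree one.
If some non-isolated vertex is unmarked, then it has two marked neighbours.
Otherwise all non-isolated vertices are marked. In both cases, one side has two
marked vertices.
\end{proof}

\begin{lemma}\label{L:Thin}
Let $M$ be a critical operator on $\ell^2(\cH)$ of dimension $d=3k+b$ and range at
most $r$, with $[M]_a\lesssim1$. Let $Z_1\subseteq X_1$ and $Z_2\subseteq X_2$ be
thin, and let $\Pi$ be the indicator function of the set of those $h$ for which the
$i$-th coordinate of $ho$ is within distance $r$ of $Z_i$ for $i=1,2$. Then, for
$\eta>0$ and $r\le R\le r^2$,
\[
  \|e^{-R^2M}\Pi\|\lesssim r^{C\eta}(r/R)^3 .
\]
\end{lemma}
\begin{proof}
We may assume that $\eta$ is small. Let $t\ge r^2$, $m\ge1$ and $j\in\{1,2\}$, and
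let $F$ consist of the entries of $e^{-tM}$ whose distance in each of the first $j$
trees is at most $m$. By Lemma~\ref{L:Davies}, we may truncate the other factors at
$t^{(1+\eta)/2}$. As $\tau(e^{-tM})\lesssim t^{-d/2}$, the two parts of
Lemma~\ref{L:RD} give
\begin{equation}\label{E:Block}
  \|\,|F|\,\|\lesssim t^{C\eta}(m^2/t)^{3j/2}.
\end{equation}
We regard functions on $X_1$ as functions on $\cH$. Let $B\subseteq X_1$ be a ball
of radius $2r$. Integrating~\eqref{E:Block} with $j=1$ bounds
$\one_B(M+z)^{-1}\one_B$ uniformly in $z>0$, and thus gives
\begin{equation}\label{E:Hardy}
  \one_B\le\Lambda r^2M,\qquad 1\le\Lambda\lesssim r^{C\eta}.
\end{equation}

Consider a bi-infinite geodesic in $X_1$, its $r$-neighbourhood $U$, and the
closest point projection $f\colon X_1\to\ZZ$ to it. Choose functions $\chi_i$ of
$f$ with $\sum\chi_i^2=1$ that are $O(1/(Ar))$-Lipschitz and are supported in
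intervals of length $2Ar$ with bounded overlap, where $A\ge1$. The localisation
formula~\cite[Section~3.1]{CFKS} reads
\[
  M=\sum\chi_iM\chi_i+\tfrac12\sum[\chi_i,[\chi_i,M]].
\]
If a non-zero entry of $M$ joins points with different values of $f$, then both lie
over $U$. Moreover, the part of $U$ on which $\chi_i\ne0$ is covered by $O(A)$
balls of radius $2r$. By~\eqref{E:Hardy} and Lemma~\ref{L:Davies},
\[
  M\ge\big(c(A\Lambda r^2)^{-1}-O((Ar)^{-2})\big)\one_U .
\]
Taking $A$ to be a large multiple of $\Lambda$ gives
$\one_U\lesssim\Lambda^2r^2M$. Now let $\ell$ be a large multiple of $\Lambda r$.
Lemma~\ref{L:Davies} gives
$\operatorname{Re}(e^{f/\ell}Me^{-f/\ell})\ge M-O(\ell^{-2})\one_U\ge0$, so
$e^{f/\ell}e^{-tM}e^{-f/\ell}$ is a contraction. Any two vertices lie on a
bi-infinite geodesic. Hence the block of $e^{-tM}$ between two balls of radius $r$
in $X_1$, with centres at distance $m$, has norm $O(e^{-m/\ell})$. The same holds
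for $X_2$.

Partition the support of $\Pi$ into cells indexed by $Z_1\times Z_2$, each lying
over a product of two balls of radius $r$ about its index. Split
$\Pi e^{-2R^2M}\Pi$ into blocks accordingly. As the $Z_i$ are thin, the Schur test
shows that the blocks whose indices are more than $\ell r^\eta$ apart in one of the
two trees have a negligible sum. The sum of the other blocks is dominated entrywise
by $|F|$ as in~\eqref{E:Block}, with $j=2$ and $m=\ell r^\eta+2r$. Thus
$\|e^{-R^2M}\Pi\|^2\lesssim r^{C\eta}(r/R)^6$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:Main}
Let $\cC$ be a Farey multicurve in $S$. There is a finitely supported symmetric
probability measure $\nu$ on its stabiliser with the following property. For every
finite subset of $\Mod(S)$ containing the support of $\nu$, all symmetric
probability measures that are supported in this subset and are sufficiently close
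to $\nu$ satisfy
\[
  p_m\in\Theta\big(\rho^m\,m^{-(3k+b)/2}\big).
\]
In particular, there are admissible measures with return exponent $(3k+b)/2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:Action} and Proposition~\ref{P:Extension}, we can choose $\nu$ with
$\nu(1)>0$ such that $L_\nu$ is $\frac18$-stable of dimension $3k+b$ on
$\ell^2(\cH)$. It suffices to show that $L_\nu$ is $\frac12$-stable of the same
dimension on $\ell^2(\cG)$.

We apply Lemma~\ref{L:Scheme} with $a=\frac12$ to $\cG$ acting on itself. Let $\cV$
consist of the right convolutions by finitely supported symmetric functions on
$\cH$, with the norm $[\cdot]_{1/8}$ of $\ell^2(\cH)$. These act on each
$\ell^2(x_0\cH)$ as they do on $\ell^2(\cH)$. As $\cH$ is undistorted, their ranges
in $\cG$ and in $X$ are comparable. So (a) holds by the choice of $\nu$, and (b)
holds by Lemma~\ref{L:Davies}.

For (c), let $W^\flat$ be the block diagonal part of $W$ with respect to the cosets
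of $\cH$. Then $\|W^\flat\|\le1$ and $\|W^\flat\|_\cV\lesssim r^{2+1/8}$. Let
$U=W-W^\flat$, and let $\Pi$ be the indicator function of the $O(r)$-exposed
elements. Lemma~\ref{L:Exposed} gives $(1-\Pi)U(1-\Pi)=0$, that is,
$U=\Pi U+(1-\Pi)U\Pi$. Applying Lemma~\ref{L:Thin} to each coset and each pair of
trees, we obtain
\[
  \|EUE\|\le4\,\|E\Pi\|\lesssim r^{C\eta}(r/R)^3 .
\]
For small $\eta$, this is the remaining bound in~(c).
\end{proof}

To see that the exponent depends on the measure, we need one walk that behaves
differently. A crude estimate is enough, and we do not determine the exponent of
this walk.

\begin{proposition}\label{P:Other}
There is an admissible measure on $\cG$ with $\sum_mm^2\rho^{-m}p_m=\infty$.
\end{proposition}
\begin{proof}
Let $\bar\cG$ be the quotient of $\cG$ by its centre. It suffices to find an
admissible measure on $\bar\cG$ with $I:=\sum(m+1)\rho^{-m}p_m=\infty$. Indeed, an
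admissible lift to $\cG$ has the same spectral radius~\cite{Kesten}. After $2m$
steps it has reached $O(m)$ central elements, none of which is more likely than the
identity, and one has $p_{2m+1}\le\rho\,p_{2m}$.

The group $\bar\cG$ has no non-trivial finite normal subgroup, so it contains a
hyperbolically embedded free group
$\langle s_1,s_2\rangle$~\cite[Theorems~2.19 and~2.24]{DGO}. Fix a finite
generating set $A\ni1$. By~\cite[Theorem~4.24 and Corollary~4.27]{DGO}, there is a
presentation of $\bar\cG$ relative to $\langle s_1,s_2\rangle$ whose generators
include $A$, whose relators have bounded length and involve only finitely many
elements of $\langle s_1,s_2\rangle$, and which satisfies a linear relative
isoperimetric inequality. Consider the Cayley multigraph for
$A\sqcup\{s_1,s_2\}$. Summing over the relators in a filling gives:
\begin{itemize}
\item[$(*)$] If a closed path has $j$ steps along $A$-edges, then the $1$-chain
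  formed by its other steps has $\ell^1$-norm at most $C_0j$.
\end{itemize}

Let $\mu$ choose a uniform letter $s_i^{\pm1}$ with probability $1-\varepsilon$,
and a uniform letter of $A^{\pm1}$ otherwise. Then
$|\rho-\sqrt3/2|\le\varepsilon$. Give each step its probability divided by $\rho$
as a weight. Let $G(g)$ be the total weight of the paths from $1$ to $g$, and
$F(g)$ the weight of those that visit $g$ only at their end. Note that
$I=\sum_gG(g)^2$.

The first returns to $1$ have total weight at most $1$. For small $\varepsilon$,
this forces $F(s)\le0.9$ for some $s=s_i^{\pm1}$. The first returns avoiding $s$
have weight at most $1-\frac1{25}$. Decomposing loops at their first visit to $s$
thus gives $G(1)\le25/(1-0.9^2)$; to justify the rearrangement, first replace
$\rho$ by a larger number. This bound does not depend on $\varepsilon$.

Classify paths by their loop erasure. The paths with a given erasure of length $n$
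have total weight at most $G(1)^{n+1}$ times the weight of that erasure. Call a
path \emph{good} if at most a proportion $c=(4C_0+4)^{-1}$ of the steps of its
erasure use $A$-edges. For small $\varepsilon$, the other paths whose erasure has
length $n$ have total weight $O(2^{-n})$. By~$(*)$, the erasures of two good paths
to $g$ share at least $|g|/2$ edges, where $|g|$ is the word length. So the weight
$G_0(g)$ of the good paths to $g$ satisfies
\[
  |g|\,G_0(g)^2\le2\sum_vG(v)^2\,G(v^{-1}g)^2 .
\]
Suppose that $I<\infty$, and let $T(n)=\sum_{|g|>n}G(g)^2$. If $|g|>n$, then
$|v|>n/2$ or $|v^{-1}g|>n/2$. Hence $T(n)\lesssim I\,T(n/2)/n+2^{-n}$, so $T$
decays faster than any power. As $\bar\cG$ has the rapid decay
property~\cite{BM}, convolution by $G$ is then a bounded operator. This is
impossible, since it dominates $(1-P_\mu/\rho')^{-1}$ entrywise for all
$\rho'>\rho$.
\end{proof}

\begin{corollary}
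Let $n\ge5$ be odd. Then $B_n$ has an admissible measure with return exponent
$n-1$. It also has an admissible measure for which $\rho^{-m}p_m$ is not
$O(m^{-\alpha})$ for any $\alpha>3$.
\end{corollary}
\begin{proof}
Nested curves enclosing $3,5,\dots,n-2$ punctures form a Farey multicurve with
$k=b=(n-1)/2$. Apply Theorem~\ref{T:Main} and Proposition~\ref{P:Other}.
\end{proof}

\begin{corollary}
The group $\Mod(S_2)$ has an admissible measure with return exponent $7/2$. For
$g\ge3$, the group $\Mod(S_g)$ has admissible measures with each of the return
exponents
\[
  \tfrac{5g-5}{2}+i,\qquad i\in\ZZ,\quad
  0\le i\le\min\{g-3,\tfrac{g-1}{2}\}.
\]
For no $g\ge2$ is there a return exponent common to all admissible measures.
\end{corollary}
\begin{proof}
For $g=2$, a separating curve is a Farey multicurve with $k=2$ and $b=1$. For
$g\ge3$, arrange $g-1-i$ four-holed spheres in a cycle. Glue consecutive spheres
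along one curve at $i$ of the junctions and along two curves at the others, and
attach one-holed tori to the $2i$ remaining holes. This gives a Farey multicurve in
$S_g$ with $k=g-1+i$ and $b=2g-2-i$. Apply Theorem~\ref{T:Main}. All these
exponents exceed $3$, so the last claim follows from Proposition~\ref{P:Other}.
\end{proof}

\begin{remark}
A disc with an even number of punctures has odd Euler characteristic, so it
contains no Farey multicurve. To treat $B_n$ for even $n$ in the same way, one
would need an analogue of Proposition~\ref{P:Factor} for the mapping class group
of the five-holed sphere.
\end{remark}

\end{document}
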